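\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{propdef}[theorem]{Proposition/Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathfrak{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fun}{\mathcal{O}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Quant}{Quant}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\title{Quantum equivalence with boundary}
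\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Renormalised perturbative quantisation is shown to be invariant under local equivalence of elliptic field theories in the Batalin--Vilkovisky (BV) formalism, on compact manifolds possibly with boundary. A complex of boundary states and a solution of the modified quantum master equation are assigned to every theory with a propagator and no bulk anomaly, whether or not it is a strict BV-BFV theory. Theories that are lax equivalent through local homotopies are proved to have homotopy equivalent spaces of quantisations at every loop order, the same anomalies, and quasi-isomorphic observables and boundary states. The same holds for proper BV extensions of actions related by a local classical equivalence. In particular, Riemannian Palatini--Cartan and Einstein--Hilbert gravity have the same quantisations. Jacobi theory and the Nambu--Goto string, which are not strict, are quantised with boundary to all orders, with the same outcome as one-dimensional gravity and the Polyakov string.
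\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A field theory can usually be written in several ways. One may add auxiliary fields, enlarge the gauge group or change variables, and the equations of motion still describe the same physics. One would like to know that this choice leaves no trace after quantisation.

The Batalin--Vilkovisky (BV) formalism gives a precise language for the question. On a manifold with boundary, Cattaneo, Mnev and Reshetikhin \cite{CMR14} obtain Batalin--Fradkin--Vilkovisky (BFV) data on the boundary by a pre-symplectic reduction. If this reduction is smooth the theory is called \emph{strict}. Its quantisation should then consist of a complex of boundary states and of a state solving the modified quantum master equation \cite{CMR18}. The data available before the reduction form a \emph{lax} theory \cite{MSW20}.

Castela Sim\~ao, Cattaneo and Schiavina \cite{CCS23} defined equivalence of lax theories and found that it does not preserve strictness: Jacobi theory is lax equivalent to one-dimensional gravity, and only the latter is strict. The Nambu--Goto string \cite{MS22} and Palatini--Cartan gravity \cite{CS19} fail to be strict in a similar way. These authors point out that it is open whether classically equivalent theories have the same quantisation. They also suggest that, in the presence of a boundary, lax equivalent theories might have different quantisations, if the non-strict one can be quantised at all.

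In this paper we answer both questions in renormalised perturbation theory, for theories of elliptic type. We first quantise with boundary without performing the pre-symplectic reduction. The boundary operator is read off from the Ward identity of time-ordered products renormalised up to the boundary. We then show that the result is invariant under equivalence. The mechanism is that renormalisation only sees the propagator away from the diagonal, while two equivalent theories have a common enlargement whose additional fields propagate only on the diagonal.

Invariance under local changes of a fixed set of fields is the equivalence theorem of the physics literature \cite{Lam73,Tyu02}. For a fixed free theory, spaces of quantisations and their independence of the gauge fixing are due to Costello and Gwilliam \cite{Cos11,CG21}. Comparing theories through a larger one appears at tree level in \cite{JSW24} and for quantum master actions in \cite{JPZ26}. The related BV pushforward is studied in \cite{CM26}, and is applied to Palatini--Cartan gravity in \cite{CC25}. Renormalisation with boundary is treated in \cite{Alb16} and, for theories that are topological in the normal direction, in \cite{Rab21}.

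Our analytic method is that of Epstein and Glaser \cite{EG73,BF00}, whose Riemannian version without boundary is in \cite{DH19}. We adapt to it the main theorem of renormalisation (see \cite{BDF09}), the anomalous Ward identity \cite{Hol08,FR13} and the resulting $L_\infty$ algebra \cite{Fro19}. The closest precedent for our boundary operator is the work of Rejzner and Schiavina \cite{RS26}. For smoothened boundaries in Lorentzian signature, they show that this $L_\infty$ algebra becomes curved, and derive a modified quantum master equation from the curvature. We use that idea at a sharp boundary. To our knowledge, no general comparison of the renormalised quantisations of equivalent BV theories was available, even on closed manifolds.

Section \ref{sec:classical} discusses equivalence of classical theories. Section \ref{sec:quant} constructs the quantisation with boundary, Section \ref{sec:main} proves its invariance, and Section \ref{sec:examples} treats examples. The longer technical lemmata are collected in two appendices.

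\medskip
\textbf{Results and outlook:} The main result is Theorem \ref{thm:main}. Locally equivalent theories (Definition \ref{def:equiv}) have homotopy equivalent spaces of $N$-loop quantisations,
\[
\Quant_N(\F_1)\simeq\Quant_N(\F_2),\qquad 0\le N\le\infty,
\]
and corresponding quantisations have equivalent observables, boundary state spaces and states. Local equivalence is lax equivalence with a locality condition on the homotopies, which is automatic for analytic data (Proposition \ref{prop:analytic}). For proper theories it follows from a local equivalence of the classical actions alone (Theorem \ref{thm:lift}). Thus the failure of strictness neither prevents the quantisation constructed here nor changes its outcome.

All statements are perturbative, and all local counterterms are allowed. We do not treat Lorentzian signature. We do not prove a gluing formula, nor do we compare our boundary operator with the one computed in \cite{CMR18} for $BF$-like theories. These are natural next steps.

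\section{Perturbative theories and equivalence}\label{sec:classical}

Throughout, $M$ is a compact manifold of positive dimension, with interior $M^\circ$ and possibly empty boundary $\Sigma$. Vector bundles are $\mathbb Z$-graded and of finite total rank, sections are smooth up to the boundary, and Koszul signs are implicit. A \emph{formal local map} is a power series in the fields, without constant term, whose homogeneous terms are polydifferential operators with smooth coefficients. In this section and in Appendix \ref{app:classical}, integrated local forms are taken modulo boundary terms.

\subsection{Perturbative BV theories}

\begin{definition}
A \emph{theory} is a triple $\F=(E,\omega,S)$. Here $E\to M$ is a vector bundle, and $\omega$ is the symplectic form of degree $-1$ given by a fibrewise nondegenerate density-valued pairing on $E$. The action $S=S_{\mathrm{free}}+I$ is a formal local functional of ghost number $0$ with $\{S,S\}=0$, where $S_{\mathrm{free}}$ is quadratic and $I$ is at least cubic. We write $\Pi=\omega^{-1}$, $Q=\{S,\cdot\}$ and $D=\{S_{\mathrm{free}},\cdot\}$. We also regard $D$ as a differential operator on $\Gamma(E)$.
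\end{definition}

A lax BV-BFV theory with bulk form in Darboux coordinates, as in all examples of \cite{CCS23}, gives such a triple by Taylor expansion at a classical solution. Strictness is not required.

Two interactions for the same $(E,\omega,D)$ are \emph{gauge equivalent} if the actions are related by $\exp\{H,\cdot\}$, where $H$ is a formal local functional of ghost number $-1$ that is at least cubic. These transformations form a group, closed under infinite products of increasing order.

\subsection{Equivalence of lax theories}

\begin{definition}\label{def:equiv}
A \emph{local equivalence} $\phi\colon\F_1\to\F_2$ is a degree-preserving formal local map such that
\begin{enumerate}
\item $\phi$ intertwines $Q_1$ and $Q_2$;
\item $\omega_1-\phi^*\omega_2=\mathcal L_{Q_1}\delta\beta$ for a local $1$-form $\beta$;
\item the linear part $f$ of $\phi$ is a chain homotopy equivalence, with inverse and homotopies given by differential operators.
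\end{enumerate}
Two theories are \emph{locally equivalent} if a chain of local equivalences, in either direction, connects them.
\end{definition}

The two maps of a lax equivalence \cite[Section 2.6]{CCS23} satisfy (1) and (2), provided they match the chosen solutions. Condition (3) is their quasi-invertibility at the linear level.

\begin{proposition}\label{prop:analytic}
Let $\phi\colon\F_1\to\F_2$ and $\psi\colon\F_2\to\F_1$ satisfy \textup{(1)} and \textup{(2)}. If $\omega_k$, $D_k$ and the linear parts of $\phi$, $\psi$ and of the two forms $\beta$ are real analytic, then $\phi$ satisfies \textup{(3)}.
\end{proposition}

\begin{proof}
Let $g$ be the linear part of $\psi$, and let $\dagger$ denote the adjoint for the symplectic forms. By (2), $f^\dagger f$ and $g^\dagger g$ are homotopic to the identity. Consider the complexes of $\mathcal D$-modules formed by the analytic differential operators from $E_k$ to functions. Both $f^*$ and $g^*$ are surjective on their cohomology sheaves. The stalks are Noetherian, so the surjective endomorphism $g^*f^*$ is injective, and $f^*$ is a quasi-isomorphism.

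Its cone is a bounded exact complex of locally free modules. It is therefore locally split, and stays exact with smooth coefficients. By a partition of unity, its global smooth sections form a bounded exact complex of projective modules over the differential operators on $M$. Such a complex is contractible, which gives (3).
\end{proof}

The usual source of examples is the elimination of generalised auxiliary fields.

\begin{lemma}[\cite{Hen90,BBH95}]\label{lem:aux}
Let $E_2=E_1\oplus T^*[-1]Y$ be a symplectic direct sum with coordinates $(x,y,y^+)$. Suppose that $S_{2,\mathrm{free}}$ restricts on $Y$ to a nondegenerate pairing without derivatives, and let $y(x)$ be the formal solution of $\frac{\delta S_2}{\delta y}(x,y,0)=0$. Then $\phi(x)=(x,y(x),0)$ is a local equivalence from $(E_1,\omega_1,\phi^*S_2)$ to $\F_2$.
\end{lemma}

\begin{proof}
The solution is found by iteration, so it is local. The image of $\phi$ is cut out by $y^+=Q_2y^+=0$, so $Q_2$ is tangent to it. As $\phi^*\omega_2=\omega_1$, the restriction of $Q_2$ has Hamiltonian $\phi^*S_2$. Finally, $f$ is a split injection whose cokernel is the contractible complex with coordinates $(y^+,Dy^+)$.
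\end{proof}

The next statement reduces a local equivalence to linear maps and a gauge transformation.

\begin{proposition}\label{prop:enlarge}
Let $\phi\colon\F_1\to\F_2$ be a local equivalence. There are a free theory $(E_3,\omega_3,D)$ and, for $k=1,2$, chain maps $i_k\colon E_k\to E_3$ and homotopies $h_k$, all differential operators, with the following properties. Writing $\pi_k=i_k^\dagger$ and $e_k=1-i_k\pi_k$, we have
\[
\pi_ki_k=1,\qquad e_k=[D,h_k],\qquad h_k=e_kh_ke_k,
\]
and the interactions $\pi_1^*I_1$ and $\pi_2^*I_2$ are gauge equivalent.
\end{proposition}

\begin{proof}
\textbf{The enlargement.} Integrating by parts, write $\beta=\int\beta_a(x)\delta x^a$. We may assume $\beta_a(0)=0$. Let $C$ be the free theory with fields $u^a,r_a$, of the same types as $x^a,\beta_a$, and further fields $v^a=Du^a$ and $p_a=Dr_a$. Its symplectic form is
\[
\omega_C=\mathcal L_D\,\delta\int r_a\,\delta u^a=\int\pm\,\delta p_a\delta u^a\pm\delta r_a\delta v^a .
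\]
Set $E_3=E_2\oplus C$, and let $i_2$ be the inclusion. The complex $C$ is contractible, which gives $h_2$. Equip $E_3$ with the interaction $I_3=\pi_2^*I_2$. The map
\[
\Phi(x)=\big(\phi(x);\ u=x,\ v=Q_1x,\ r=\beta(x),\ p=Q_1\beta(x)\big)
\]
intertwines $Q_1$ and $Q_3$. By (2), it satisfies $\Phi^*\omega_3=\omega_1$.

Let $i_1$ be the linear part of $\Phi$. Then $\pi_1i_1=1$, and $i_1$ is a homotopy equivalence because $\pi_2i_1=f$ is one. Hence the self-adjoint projector $e_1$ equals $[D,h]$ for a differential operator $h$. Put $h_1=e_1he_1$.

\textbf{Straightening $\Phi$.} Suppose $\Phi=i_1+\Phi_m+\cdots$, with $\Phi_m$ homogeneous of degree $m\ge2$. Since $\Phi$ is symplectic, the $1$-form $\omega_3(\Phi_m(x),i_1\delta x)$ is closed. Contraction with the radial vector field writes it as $\delta H_0$ with $H_0$ local. Define
\[
H(y)=H_0(\pi_1y)+\omega_3\big(\Phi_m(\pi_1y),e_1y\big).
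\]
At $y=i_1x$ we have $\delta H=\omega_3(\Phi_m(x),\delta y)$. Composing $\Phi$ with the flow of $\pm H$ therefore removes $\Phi_m$. By induction on $m$, after a gauge transformation of $I_3$ we may assume $\Phi=i_1$.

\textbf{Removing the normal terms.} Now $I_3$ and $\pi_1^*I_1$ have the same Hamiltonian vector field along the image of $i_1$. Their difference thus lies in the space $\mathfrak k$ of functionals that are at least quadratic in $e_1y$. This space is stable under $D$, under the bracket and under $\{\pi_1^*I_1,\cdot\}$. It is $D$-acyclic, because the linear vector field $[D,h_1]=e_1$ acts invertibly on it.

By the master equations, the lowest-order term of $I_3-\pi_1^*I_1$ is $D$-closed. So it equals $DH$ with $H\in\mathfrak k$. The gauge transformation generated by $\pm H$ removes this term and keeps the difference in $\mathfrak k$. Iterating proves the claim.
\end{proof}

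\subsection{Equivalence of classical actions}

The classical action of $\F$ is the restriction $S^\cl$ of $S$ to the degree-zero part $E^0$. We denote its Euler--Lagrange expression by $\EL$. A bare bijection between solution spaces retains too little information for our purposes. For example, on a closed Riemannian manifold the massive free field and the massive $\varphi^4$ theory with positive coupling both have a single solution. We ask that the bijection be local and preserve the action to first order on shell.

\begin{definition}\label{def:classical}
A \emph{local classical equivalence} between $S_1^\cl$ and $S_2^\cl$ is a pair of formal local maps $\phi\colon E_1^0\to E_2^0$ and $\psi\colon E_2^0\to E_1^0$ such that
\begin{gather*}
\EL_2\circ\phi=B_1\EL_1,\qquad \EL_1\circ\psi=B_2\EL_2,\\
\psi\phi-\mathrm{id}=A_1\EL_1,\qquad \phi\psi-\mathrm{id}=A_2\EL_2,\qquad
S_1^\cl-\phi^*S_2^\cl=\int\langle\EL_1,C_1\EL_1\rangle,
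\end{gather*}
for some field-dependent differential operators $A_k$, $B_k$ and $C_1$.
\end{definition}

For $j\ge0$, let $\mathcal K_j$ be the module of differential operators from $E^j$ to functions. The differential $D$ gives the linear Koszul--Tate complex $\cdots\to\mathcal K_2\to\mathcal K_1\to\mathcal K_0$. We call $\F$ \emph{proper} if this complex is $C^\infty(M)$-linearly homotopy equivalent to its homology in degree zero. This is the usual requirement that the equations be regular and that the antifields resolve all Noether identities.

\begin{theorem}\label{thm:lift}
Proper theories whose classical actions are related by a local classical equivalence are locally equivalent.
\end{theorem}

\begin{proof}
Lemma \ref{lem:normalform} produces an action $S_3^\cl$ with two proper extensions, one locally equivalent to $\F_1$ and the other to $\F_2$. By Lemma \ref{lem:unique}, these two extensions are locally equivalent.
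\end{proof}

\section{Quantisation with boundary}\label{sec:quant}

From now on boundary terms are kept. The nondegeneracy of $\Pi$ is not used in this section. We allow $\Pi$ to be any $D$-closed symmetric kernel of a differential operator that defines a bracket of degree $1$, and $I$ to be any solution of $DI+\frac12\{I,I\}=0$ modulo boundary terms.

\subsection{Boundary conditions and propagators}

Put $X=M\sqcup\Sigma$, so that every point of $X$ lies over a point of $M$. An operator on sections over $X$ is \emph{local} if it is built from differential operators, products and restriction to $\Sigma$.

\begin{definition}
A \emph{boundary condition} is a vector bundle $G\to\Sigma$, together with an extension of $D$ to a local differential
\[
D(x,\lambda)=(Dx,\ \tau x+D_G\lambda)\quad\text{on}\quad\E=\Gamma(M,E)\oplus\Gamma(\Sigma,G).
\]
\end{definition}

If $\tau$ is onto, $\E$ is quasi-isomorphic to $\ker\tau$, so $G$ imposes $\tau x=0$ cohomologically. This choice replaces the choice of a polarisation. It refers only to the linearised theory, and need not be preserved by $Q$.

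Let $\Delta\subset X^m$ consist of the tuples lying over a single point of $M$, and $\Delta^\partial$ of those lying over a single point of $\Sigma$. A \emph{word} $v$ is a possibly empty composition of vector fields on $M$, each acting diagonally on a power of $M$. We use connections to act on sections. A word is \emph{tangential} if its vector fields are tangent to $\Sigma$, in which case it also acts on $X^m$.

\begin{definition}
An \emph{admissible kernel} $P=(P_0,R)$ consists of two graded symmetric kernels. The first, $P_0$, is the restriction to $M\times M$ of the kernel of a pseudodifferential operator on a closed manifold $\widetilde M\supset M$ of the same dimension. The second, $R$, is smooth on $X^2\setminus\Delta^\partial$ and satisfies
\begin{equation}\label{eq:R}
|\nabla^jvR|\le C_{j,v}\operatorname{dist}(\cdot,\Delta^\partial)^{-\mu-j}
\end{equation}
for some $\mu$, all $j$ and all tangential words $v$. We also write $P$ for $P_0+R$, which is a distribution on $M^\circ\times M^\circ$ and is smooth on $X^2\setminus\Delta$.

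A \emph{propagator} is an admissible kernel $P$ of degree $0$, together with a smooth $D$-closed symmetric kernel $K$ on $X^2$, such that $DP=-K$ away from $\Delta$ and $\Pi-DP_0$ is smooth on $M\times M$. It is \emph{homotopic} to the propagators $(P+DL+A,\,K-DA)$, where $L$ is admissible and both parts of $A$ are smooth.
\end{definition}

Thus $DP=\Pi-K$ on $M^\circ\times M^\circ$. Commutators with vector fields preserve the order of a pseudodifferential operator, so $P_0$ satisfies \eqref{eq:R} for all words, with $\Delta$ in place of $\Delta^\partial$. Consequently local operators act on admissible kernels, with the convention that boundary traces of $P_0$ are counted in $R$. We write $f_*=f\otimes f$.

\begin{example}\label{ex:prop}
Let $M$ be closed, and suppose that $[D,D^*]$ is elliptic for some differential operator $D^*$ of degree $-1$. Composing $D^*$ with a parametrix and symmetrising gives a propagator.

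With boundary, the Green operator of an elliptic boundary problem is the sum of a pseudodifferential operator and a singular Green operator \cite{Gru96}. The symbol estimates for the latter give \eqref{eq:R}, so the kernel is admissible.
\end{example}

\begin{lemma}\label{lem:closed}
If $M$ is closed and $\Pi=\omega^{-1}$, any two propagators are homotopic.
\end{lemma}

\begin{proof}
Use $\omega$ to view $P$ and $P'$ as operators with $[D,P]\equiv[D,P']\equiv1$ modulo smoothing operators. Then $P'-P\equiv[D,P(P'-P)]$. Take for $L$ the symmetrised kernel of $\pm P(P'-P)$.
\end{proof}

\subsection{Renormalisation}

Let $\Fun$ be the algebra of continuous polynomial functionals on $\E$. Let $\A\subset\Fun$ consist of the \emph{local} ones, $\int a=\int_Ma^M+\int_\Sigma a^\Sigma$, where $a$ is a local density. Let $\A^\partial\subset\A$ consist of the boundary integrals and the constants. We give \emph{weight} $1$ to the fields and weight $2$ to $\hbar$.

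A multilinear map between spaces of local functionals is \emph{local} if it is induced by a polydifferential operator on densities of each bounded degree and jet order. Up to a constant, its value is supported in the intersection of the supports of the arguments. The value is zero if this intersection is empty and the arguments have no constant term.

For a smooth symmetric kernel $A$, let $\partial_A$ contract two arguments of a functional with $A$, and let $\{\cdot,\cdot\}_A$ be the failure of $\partial_A$ to be a derivation. Signs are chosen so that $[D,\partial_A]=\partial_{DA}$. For functionals with disjoint supports we set
\begin{equation}\label{eq:star}
F\star F'=e^{\hbar\partial_A}\big(e^{-\hbar\partial_A}F\cdot e^{-\hbar\partial_A}F'\big),
\end{equation}
where $A$ is any smooth kernel equal to $P$ near $\supp F\times\supp F'$. The result does not depend on $A$.

The following condition ensures that counterterms have smooth coefficients. A distribution $u$ on $X^m$, that is, a continuous linear form on smooth sections, is \emph{regular} if there is an $r$ such that
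\begin{equation}\label{eq:reg}
|\langle u,vf\rangle|\le C_v\|f\|_{C^r}
\end{equation}
for all $f$ and all tangential words $v$. A distribution on $(M^\circ)^n\times M^{m-n}$ is \emph{bulk regular} if \eqref{eq:reg} holds for all compactly supported $f$ and \emph{all} words.

Both properties are preserved by tensor products, by contraction with smooth kernels and by composition with local operators. Indeed, moving a word past a local operator produces only local operators of no higher order.

Let $\A'$ be the local functionals of a possibly different space of fields. We consider formal maps $W(V)=\sum_{n\ge1}\frac1{n!}W_n(V,\dots,V)$, where $W_n\colon\A'^{\otimes n}\to\Fun[\hbar]$ is symmetric, has ghost number $0$ and lowers weight by $2(n-1)$. We require $W(V+c)=W(V)+c$ for constants $c$, and extend $\hbar$-linearly. In such generating series, $V$ is a combination of functionals with auxiliary graded coefficients. Define $T_n$ by
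\[
e^{W(V)/\hbar}=\sum_{n\ge0}\frac{T_n(V,\dots,V)}{n!\,\hbar^n}.
\]
For densities $a_i$ of fixed positive degrees and bounded jet orders, each homogeneous term of $T_n(\int a_1,\dots,\int a_n)(\varphi)$ is multilinear in the $a_i$ and in the copies of $\varphi$. We call the corresponding variables of its Schwartz kernel \emph{vertex points} and \emph{field points}.

\begin{definition}
The formal map $W$ is \emph{factorising} for $P$ if:
\begin{enumerate}
\item[(F1)] the kernels of $T_n$ are regular, and on their support every field point lies over the same point of $M$ as some vertex point;
\item[(F2)] for vertex points in $M^\circ$, the kernels of $e^{-\hbar\partial_R}T_n$ are bulk regular;
\item[(F3)] $e^{W(V+V')/\hbar}=e^{W(V)/\hbar}\star e^{W(V')/\hbar}$ if $V$ and $V'$ have disjoint supports.
\end{enumerate}
It is a \emph{scheme} if, in addition, $\A'=\A$ and the following hold modulo $\hbar$: the map $W_1$ is the inclusion, and on arguments supported in $M^\circ$ the map $W_n$ is the sum over trees with propagator $P$.
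\end{definition}

\begin{theorem}\label{thm:scheme}
Every propagator admits a scheme $W$. If $W'$ is factorising for the same propagator, then $W'=W\circ Z$ for a unique formal map $Z\colon\A'\to\A[\hbar]$. Each $Z_n$ is local and lowers weight by $2(n-1)$.
\end{theorem}

\begin{proof}
Existence is Lemma \ref{lem:exist}. Uniqueness of $Z$ holds because $W_1$ is injective. We construct $Z$ by induction on $n$ and, for fixed $n$, on the power of $\hbar$.

For any local $Z$, the map $W\circ Z$ is factorising, since $Z$ is additive on disjoint supports. Suppose that $W\circ Z$ agrees with $W'$ in arities below $n$, and in arity $n$ modulo $\hbar^j$. Write the difference in arity $n$ as $\hbar^jY+O(\hbar^{j+1})$.

By (F3), $Y$ vanishes if its arguments split into two nonempty groups with disjoint supports. By (F1), its kernels are then regular and supported on $\Delta$. They are also bulk regular by (F2), because $e^{-\hbar\partial_R}$ does not change the leading coefficient in $\hbar$. Lemma \ref{lem:structure} shows that $Y$ is local. Replacing $Z_n$ by $Z_n+\hbar^jY$ gives agreement modulo $\hbar^{j+1}$. For arguments of given degrees, the weight bounds $j$, so the process terminates.
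\end{proof}

Fix a scheme $W$. The operator $\bD=D+\hbar\partial_K$ on $\Fun[\hbar]$ squares to zero.

\begin{proposition}\label{prop:ward}
There is a unique formal vector field $\ell(V)=\sum_{n\ge1}\frac1{n!}\ell_n(V,\dots,V)$ on $\A[\hbar]$, with local coefficients, such that
\begin{equation}\label{eq:ward}
\bD\,e^{W(V)/\hbar}=\hbar^{-1}\,dW_V\big(\ell(V)\big)\,e^{W(V)/\hbar}.
\end{equation}
It has ghost number $1$ and squares to zero, so it is a shifted $L_\infty$ structure. The bracket $\ell_n$ lowers weight by $2(n-1)$, the subspace $\A^\partial[\hbar]$ is an ideal, and $\ell_1=D$ modulo $\hbar$. Moreover,
\[
\ell(V)=DV+\tfrac12\{V,V\}\quad\text{modulo $\hbar$ and $\A^\partial$.}
\]
\end{proposition}

\begin{proof}
Let $\varepsilon$ be a constant of ghost number $-1$. The expression $(1+\varepsilon\bD)e^{W/\hbar}$ is the exponential associated with the formal map
\[
W+\varepsilon\mathcal Q(W),\qquad\mathcal Q(W)=\bD W+\tfrac12\{W,W\}_K.
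\]
We claim that this map is factorising. Property (F1) is clear. Property (F2) follows from
\[
e^{-\hbar\partial_R}\bD=(D+\hbar\partial_{K+DR})e^{-\hbar\partial_R},
\]
because $K+DR=\Pi-DP_0$ is smooth on $M\times M$. For (F3), conjugate $\bD$ by the operator $e^{\hbar\partial_A}$ of \eqref{eq:star}. This gives $D+\hbar\partial_{K+DA}$, and $K+DA$ vanishes near $\supp F\times\supp F'$. Hence $\bD$ is a derivation of $\star$, as required.

Theorem \ref{thm:scheme}, whose proof is unaffected by $\varepsilon$, gives $Z=\mathrm{id}+\varepsilon\ell$. This is \eqref{eq:ward}, and it says that $W$ intertwines $\ell$ and $\mathcal Q$. Since $\mathcal Q$ squares to zero and $W_1$ is injective, $\ell$ squares to zero. The linear term reads $W_1\ell_1=\bD W_1$, so $\ell_1=D$ modulo $\hbar$. The ideal property follows from locality.

Finally, let $V$ be supported in $M^\circ$ and work modulo $\hbar$. Applied to a tree, $D$ acts on a vertex or on an edge, and $DP=\Pi-K$. This gives $\mathcal Q(W(V))=dW_V(DV+\frac12\{V,V\})$. The last formula of the proposition thus holds exactly for such $V$. By locality, it holds modulo $\A^\partial$ for all $V$.
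\end{proof}

\subsection{Quantum BV-BFV data}

For $0\le N\le\infty$, let $\g_N$ be the product of the components of weight at least $3$ of $(\A/\A^\partial)[\hbar]/(\hbar^{N+1})$, with no quotient in $\hbar$ if $N=\infty$. Filtered by the weight minus $2$, it is a complete $L_\infty$ algebra. The classical interaction $I$ is a Maurer--Cartan element of $\g_0$. Let $\MC(\g)$ denote the simplicial set of Maurer--Cartan elements with coefficients in polynomial forms on simplices.

\begin{theorem}[{\cite[Theorem 1.1]{DR15}, \cite[Theorem 2]{Rog23}}]\label{thm:GM}
Let $Z$ be a filtration-preserving $L_\infty$ morphism of complete $L_\infty$ algebras. If $Z_1$ is a quasi-isomorphism on each step of the filtration, then $\MC(Z)$ is a homotopy equivalence of Kan complexes. If $Z_1$ is surjective on each step, then $\MC(Z)$ is a Kan fibration.
\end{theorem}

\begin{definition}
The space $\Quant_N(\F)$ of \emph{$N$-loop quantisations} is the fibre of $\MC(\g_N)\to\MC(\g_0)$ over $I$. A \emph{quantisation} is a series $V$ in $\A[\hbar]$, of ghost number $0$ and with terms of weight at least $3$, that represents a vertex of $\Quant_\infty(\F)$.
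\end{definition}

A quantisation thus solves the quantum master equation in the bulk, and $\ell(V)$ is a boundary functional. An \emph{anomaly} is the failure of a vertex of $\Quant_N$ to lift to $\Quant_{N+1}$.

Let $\mathcal M$ be the space of series in $\Sym(\A)[\hbar^{\pm1}]$ with weights bounded below, where constant functionals are identified with scalars. Complete $\Fun[\hbar^{\pm1}]$ in the same way to $\widehat\Fun$. The $T_n$ assemble to a map $T\colon\mathcal M\to\widehat\Fun$. The formula $\bs\,e^{J/\hbar}=\hbar^{-1}\ell(J)e^{J/\hbar}$ defines an operator on $\mathcal M$. Both preserve weight, and Proposition \ref{prop:ward} says that
\[
\bs^2=0,\qquad\bD T=T\bs .
\]
The \emph{space of boundary states} $\Hs\subset\mathcal M$ consists of the series in $\Sym(\A^\partial)[\hbar^{\pm1}]$. For $U\subset M^\circ$ open, the \emph{observables} $\Obs(U)\subset\mathcal M$ are the series in $\Sym(\A(U))[\hbar]$, where $\A(U)$ denotes the local functionals with compact support in $U$.

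\begin{propdef}\label{prop:data}
Let $V$ be a quantisation, and put
\[
\Omega=e^{-V/\hbar}\,\bs\,e^{V/\hbar},\qquad s_V=\Omega-\hbar^{-1}\ell(V).
\]
Then $\Omega$ restricts to a differential on $\Hs$. The operator $s_V$ restricts to a differential on each $\Obs(U)$, and products of observables on disjoint open sets are chain maps. The map
\[
\Psi\colon\Obs(U)\otimes\Hs\to\widehat\Fun,\qquad\Psi(O\otimes B)=T\big(OB\,e^{V/\hbar}\big),
\]
is a chain map. In particular, the \emph{state} $\Psi_M=\Psi(1\otimes\cdot)$ satisfies the modified quantum master equation
\[
\bD\Psi_M=\Psi_M\Omega .
\]
We call $(\Obs,\Hs,\widehat\Fun,\Psi)$ the \emph{quantum theory} defined by $V$.
\end{propdef}

\begin{proof}
We have $\Omega^2=0$ on $\mathcal M$, and $\Omega e^{J/\hbar}=\hbar^{-1}\ell(V+J)e^{J/\hbar}$. If $J$ is a boundary functional, so is $\ell(V+J)$. If $J$ is supported in $U$, so is $\ell(V+J)-\ell(V)$. Hence the two operators restrict as stated.

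For $J$ and $J'$ with disjoint supports, locality gives
\[
\ell(V+J+J')=\ell(V+J)+\ell(V+J')-\ell(V).
\]
Thus $s_V$ satisfies the Leibniz rule on disjoint supports, and $\Omega(OB)=(s_VO)B\pm O\,\Omega B$. Applying this twice with $B=1$ gives $s_V^2=0$. The statement on $\Psi$ follows from $\bD T=T\bs$.
\end{proof}

\begin{remark}
As in \cite{CMR18}, composite boundary fields are independent generators of $\Hs$. The operator $\Omega$ has local coefficients and depends only on the germ of the data along $\Sigma$. The functional $\hbar\Omega(1)=\ell(V)$ is the renormalised boundary term of the master equation. For Chern--Simons theory, for instance, its lowest classical term is the cubic term of the BFV action. No reduction of the boundary fields has been made.

If $M$ is closed, $\Hs$ consists of scalars, $W(V)$ is the effective action, and $\Psi$ computes unnormalised correlation functions.
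\end{remark}

\section{Equivalence in the quantum setting}\label{sec:main}

\subsection{The equivalence theorem}

\begin{definition}
A \emph{quasi-isomorphism} of quantum theories consists of $\hbar$-linear quasi-isomorphisms between their complexes $\Obs(U)$, $\Hs$ and $\widehat\Fun$. These must commute with inclusions of open sets and with products on disjoint open sets, and must intertwine the maps $\Psi$ up to chain homotopy. Two quantum theories are \emph{equivalent} if a chain of quasi-isomorphisms connects them.
\end{definition}

We state the main theorem and deduce it from three lemmata, which are proved afterwards.

\begin{theorem}\label{thm:main}
Let $\F_1$ and $\F_2$ be locally equivalent. Every boundary condition and propagator $P_1$ for $\F_1$ induce a boundary condition, with the same bundle $G$, and a propagator $P_2$ for $\F_2$. For any propagators homotopic to $P_1$ and $P_2$, and any schemes, the following hold.
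\begin{enumerate}
\item The spaces $\Quant_N(\F_1)$ and $\Quant_N(\F_2)$, for $0\le N\le\infty$, are connected by a chain of homotopy equivalences that commute with truncation in $N$. In particular, an $N$-loop quantisation is anomalous if and only if the corresponding one is.
\item Quantisations in corresponding components of $\Quant_\infty$ define equivalent quantum theories.
\end{enumerate}
If $M$ is closed, this holds for arbitrary propagators of the two theories.
\end{theorem}

\begin{proof}
Call a tuple $(\E,D,\Pi,P,W,I)$ as in Section \ref{sec:quant} a \emph{datum}. Call two data \emph{quantum equivalent} if (1) and (2) hold for them. By Lemma \ref{lem:gauge}, the quantum theory depends up to equivalence only on the component of $\Quant_\infty$, so this is an equivalence relation. It suffices to treat two theories with a common enlargement as in Proposition \ref{prop:enlarge}, a situation that is symmetric in $\F_1$ and $\F_2$.

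Given the boundary condition $\tau_1$, keep $(G,D_G)$ and put $\tau_3=\tau_1\pi_1$ and $\tau_2=\tau_3i_2$. For $k=1,2$, define maps between $\E_k$ and $\E_3$ by
\[
\hat\imath_k(x,\lambda)=(i_kx,\lambda),\qquad\hat\pi_k(y,\lambda)=(\pi_ky,\ \lambda-\tau_3h_ky).
\]
Then $\hat\imath_k$ is a chain map, $\hat\pi_k\hat\imath_k=1$, and $1-\hat\imath_k\hat\pi_k=[D,h_k\oplus0]$. Hence $\hat\pi_k$ is a chain map and a local homotopy equivalence. Since $\pi_k\pi_k^\dagger=1$, it sends $\Pi_3$ to $\Pi_k$.

We have $\Pi_3=(i_1)_*\Pi_1+(e_1)_*\Pi_3$. The second term equals $Db$, where $b$ is the symmetrisation of $\pm(h_1\otimes e_1)\Pi_3$. As $b$ is the kernel of a differential operator, it vanishes away from the diagonal. Therefore
\[
P_3=(\hat\imath_1)_*P_1+(b,0),\qquad K_3=(\hat\imath_1)_*K_1
\]
is a propagator for $\E_3$. Since $\pi_1e_1=0$, its image under $\hat\pi_1$ is $(P_1,K_1)$. Define $(P_2,K_2)$ as its image under $\hat\pi_2$.

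Choose any scheme for $P_3$. By Lemma \ref{lem:linear}, the datum of $\F_k$ is quantum equivalent to the datum on $\E_3$ with interaction $\pi_k^*I_k$. These two interactions are gauge equivalent, so Lemma \ref{lem:gauge} connects the two data on $\E_3$. Lemma \ref{lem:homotopy} allows us to replace $P_1$ and $P_2$ by homotopic propagators. The last assertion follows from Lemma \ref{lem:closed}.
\end{proof}

\subsection{Lemmata used in Theorem \ref{thm:main}}

\begin{lemma}\label{lem:gauge}
Quantisations whose classes are joined by a path in $\MC(\g_\infty)$ define equivalent quantum theories. Data that differ by a path in $\MC(\g_0)$, in particular by a gauge transformation of $I$, are quantum equivalent.
\end{lemma}

\begin{proof}
Suppose first that $V$ is replaced by $V+J$, with $J$ a boundary functional. Then $s_V$ is unchanged on $\Obs(U)$, and multiplication by $e^{-J/\hbar}$ on $\Hs$ intertwines the operators $\Omega$ and the maps $\Psi$. So the choice of representative is immaterial.

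A path in $\MC(\g_\infty)$ is a solution of $\dot V_t=d\ell_{V_t}(H_t)$ modulo $\A^\partial$, where $H_t$ has ghost number $-1$ and weight at least $3$. Lift $H_t$ to $\A[\hbar]$, and let $g_t$ be the flow of the vector field $V\mapsto d\ell_V(H_t)$. This flow exists by induction on the weight, and its Taylor coefficients are local. We may take $V_1=g_1(V_0)$.

Differentiating the definition of $\bs$ gives $[\bs,H_t]\,e^{V/\hbar}=d\ell_V(H_t)\,e^{V/\hbar}$, where $H_t$ acts by multiplication. The operator $\mathcal G_t\colon e^{V/\hbar}\mapsto e^{g_t(V)/\hbar}$ on $\mathcal M$ therefore satisfies $\dot{\mathcal G}_t=\hbar^{-1}[\bs,H_t]\mathcal G_t$. It is invertible and commutes with $\bs$, and
\begin{equation}\label{eq:G}
\mathcal G_1-1=\Big[\bs,\ \hbar^{-1}\int_0^1H_t\mathcal G_t\,dt\Big].
\end{equation}
The operator $e^{-V_1/\hbar}\mathcal G_1e^{V_0/\hbar}$ intertwines the two operators $\Omega$. It is induced by the local map $J\mapsto g_1(V_0+J)-V_1$. Hence it restricts to isomorphisms of $\Hs$ and of each $\Obs(U)$, and is multiplicative on disjoint supports. By \eqref{eq:G} and $\bD T=T\bs$, it intertwines the maps $\Psi$ up to homotopy. This proves the first claim.

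For the second, pull back the Kan fibrations $\MC(\g_N)\to\MC(\g_0)$ along the path. The inclusions of the two end fibres are homotopy equivalences and commute with truncation. Corresponding quantisations are joined by a path in $\MC(\g_\infty)$, so the first claim applies.
\end{proof}

\begin{lemma}\label{lem:linear}
Consider two data with arbitrary schemes $W$ and $W'$. Let $f\colon\E\to\E'$ be a local chain map with local homotopy inverse and local homotopies. If
\[
f_*(\Pi,P,K)=(\Pi',P',K')\quad\text{and}\quad I=f^*I',
\]
then the two data are quantum equivalent.
\end{lemma}

\begin{proof}
The pullback $f^*$ intertwines the products $\star$ and, on functionals supported in $M^\circ$, the operators $\partial_{R'}$ and $\partial_R$. Hence $f^*\circ W'$ is factorising for $P$. Theorem \ref{thm:scheme} gives a local $Z$ with
\begin{equation}\label{eq:Z}
W\circ Z=f^*\circ W'.
\end{equation}
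The map $f^*$ intertwines $\mathcal Q'$ and $\mathcal Q$, and $W_1$ is injective. So $Z$ intertwines $\ell'$ and $\ell$, that is, it is an $L_\infty$ morphism.

By \eqref{eq:Z}, $Z_1=f^*$ modulo $\hbar$. Sums over trees commute with $f^*$, so $Z(V)=f^*V$ modulo $\hbar$ when $V$ is supported in $M^\circ$. By locality, $Z$ induces morphisms $\g_N'\to\g_N$, and for $N=0$ it induces $f^*$.

A local chain homotopy $h$ between two maps $f_0,f_1$ induces the homotopy
\[
F\mapsto\int_0^1dF_{(1-t)f_0\varphi+tf_1\varphi}(h\varphi)\,dt
\]
between their pullbacks. It preserves polynomial degree, locality and supports. Thus $f^*$ is a homotopy equivalence for $D$ on each of $\Fun$, $\A^\partial$, $\A(U)$ and $\A/\A^\partial$. In each weight the filtration by powers of $\hbar$ is finite, so $Z_1\colon\g'_N\to\g_N$ is a quasi-isomorphism in each weight. By Theorem \ref{thm:GM}, $Z$ is a homotopy equivalence on the total spaces and on the bases of the fibrations that define $\Quant_N$. It is therefore one on the fibres, which proves (1).

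For (2), let $V=Z(V')$. The rule $e^{J/\hbar}\mapsto e^{(Z(V'+J)-V)/\hbar}$ defines chain maps $\Hs'\to\Hs$ and $\Obs'(U)\to\Obs(U)$, multiplicative on disjoint supports. By \eqref{eq:Z}, these maps and $f^*\colon\widehat\Fun'\to\widehat\Fun$ intertwine $\Psi'$ and $\Psi$ exactly.

To see that they are quasi-isomorphisms, we may pass to the associated graded of the complete weight filtration. This removes all terms containing $V$ or $V'$. The resulting complexes and maps are defined over polynomials in $\hbar$. Modulo $\hbar$, the differentials are induced by $D$ and the maps by $f^*$, so the maps are quasi-isomorphisms modulo $\hbar$. By finiteness of the $\hbar$-filtration they are quasi-isomorphisms in each weight. This persists after inverting $\hbar$.
\end{proof}

In particular, taking $f=1$ shows that nothing depends on the scheme.

\begin{lemma}\label{lem:homotopy}
Data that differ by a homotopy of the propagator are quantum equivalent.
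\end{lemma}

\begin{proof}
If $A$ is smooth, $e^{\hbar\partial_A}T$ defines a scheme for $(P+A,K-DA)$. The isomorphism $e^{\hbar\partial_A}$ of $\widehat\Fun$ intertwines the two operators $\bD$. So the two schemes have the same $\ell$, and this case follows.

It remains to compare $P$ with $P+DL$. Let $\widetilde\E=\E\oplus\E\oplus\E[-1]$, with differential $D(x,a,a')=(Dx,Da,a-Da')$, and define
\[
\iota(x)=(x,0,0),\qquad\sigma(a)=(0,a,0),\qquad p_t(x,a,a')=x+ta .
\]
The maps $\iota$, $p_0$ and $p_1$ are local homotopy equivalences. Equip $\widetilde\E$ with
\[
\widetilde\Pi=\iota_*\Pi,\qquad\widetilde P=\iota_*P+D(\sigma_*L),\qquad\widetilde K=\iota_*K.
\]
Then $p_0$ and $p_1$ send this triple to $(\Pi,P,K)$ and $(\Pi,P+DL,K)$, respectively.

The map $\iota^*\colon\widetilde\g_0\to\g_0$ preserves brackets and is a quasi-isomorphism in each weight. It sends both $p_0^*I$ and $p_1^*I$ to $I$. By Theorem \ref{thm:GM}, these two interactions are joined by a path. Now apply Lemma \ref{lem:linear} to $p_0$ and $p_1$, and Lemma \ref{lem:gauge} to the path.
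\end{proof}

\section{Examples}\label{sec:examples}

All theories below carry their minimal BV action, which is linear in the antifields. The classical reductions are standard applications of Lemma \ref{lem:aux}, and we specify the bundle $Y$ in each case.

\subsection{Yang--Mills theory}

On a Riemannian manifold, the field $B$ of the first-order formulation is auxiliary, and its elimination gives the second-order formulation. Theorem \ref{thm:main} thus promotes the equivalence of \cite[Section 3.4]{CCS23} to all loop orders, around any Yang--Mills connection. For closed $M$, the Lorenz gauge gives a propagator as in Example \ref{ex:prop}.

\subsection{Palatini--Cartan and Einstein--Hilbert gravity}

Let $\dim M\ge3$. Expand Einstein--Hilbert theory, with any cosmological constant, around a Riemannian solution. Expand Palatini--Cartan theory around a corresponding coframe and its torsion-free connection. For closed $M$, the de Donder gauge makes $[D,D^*]$ of Laplace type, so Einstein--Hilbert theory has a propagator.

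\begin{theorem}
Every boundary condition with a propagator for Einstein--Hilbert gravity induces one for Palatini--Cartan gravity. The two theories then have homotopy equivalent spaces of quantisations at every loop order, and corresponding quantum theories are equivalent.
\end{theorem}

\begin{proof}
The fluctuation of the connection has a nondegenerate algebraic quadratic term, so we first take it as $Y$. This leaves the Einstein--Hilbert action as a functional of the coframe, with diffeomorphism ghost $\xi$ and rotation ghost $c$.

Next, use the polar decomposition of the coframe to change variables to the metric and a rotation $\exp\lambda$, and lift this change to the antifields. Take $Y$ with coordinates $(\lambda^+,c)$, on which the quadratic action is $\int\lambda^+c$. At $\lambda=c^+=0$, these fields occur only in a term $\int\lambda^+(c+\cdots)$, where the dots depend on the metric and $\xi$. Eliminating them gives the BV action of Einstein--Hilbert theory. Now apply Theorem \ref{thm:main}.
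\end{proof}

\subsection{Reparametrisation invariant theories}

Let $X_0$ be a minimal immersion of $M$ into a Riemannian manifold, and expand the volume functional around it, with diffeomorphism ghost $\xi$. For $\dim M=2$ this is the Nambu--Goto string. For $\dim M=1$, with the Jacobi metric on the target, it is Jacobi theory. We expand the Polyakov string and one-dimensional gravity around the corresponding solutions.

\begin{theorem}
With the Dirichlet condition on normal displacements, Jacobi theory and the Nambu--Goto string admit quantisations to all orders, for any target. Their spaces of quantisations are homotopy equivalent to those of one-dimensional gravity and of the Polyakov string, respectively, and corresponding quantum theories are equivalent.
\end{theorem}

\begin{proof}
In one-dimensional gravity, take for $Y$ the fluctuation of the metric. In the Polyakov string, take the fluctuation of the conformal class, the antifield of the conformal factor and the Weyl ghost. The quadratic terms are nondegenerate because $X_0$ is an immersion. Elimination gives Jacobi theory and the Nambu--Goto string.

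Now write the map as $\exp_{X_0}(y+\nu)$, with $y$ tangent and $\nu$ normal to $X_0$. Take $Y$ with coordinates $(y^+,\xi)$. At $y=\xi^+=0$, the equation of $y^+$ gives $\xi=0$. The remaining theory has fields $\nu,\nu^+$, and its action is the volume of the graph of $\nu$.

For this theory let $G$ be the normal bundle over $\Sigma$, placed in degree $1$, and let $\tau\nu=\nu|_\Sigma$. The Dirichlet Green kernel of the Jacobi operator is a propagator, with $K$ given by the projection onto its zero modes. There are no functionals of positive ghost number, so $\ell(V)=0$ for every $V$ of ghost number $0$. In particular, $V=I$ is a quantisation. Theorem \ref{thm:main} transports the propagator and the quantisations to the other theories.
\end{proof}

\begin{remark}
No critical dimension appears because we expand around an immersion, where counterterms may involve the inverse of the induced metric; compare \cite{PS91,BRZ14}. The one-dimensional case is the pair that \cite{CCS23} showed to be lax equivalent but to differ in strictness. In the quantisation of Section \ref{sec:quant}, their boundary state spaces are quasi-isomorphic and their states agree up to homotopy.
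\end{remark}

\appendix

\section{Renormalisation up to the boundary}

\subsection{Lemmata used in Theorem \ref{thm:scheme}}

Near $\Delta\subset\widetilde M^m$ we use the coordinates $z=x_1$ and $w=(x_i-x_1)_i$. Near $\Delta^\partial\subset X^m$, write points of $M$ as $(t,s)$ with normal coordinate $s\ge0$, and use $z=t_1$ and $w=(t_i-t_1,s_i)_i$. In both cases the diagonal is $\{w=0\}$, and the derivatives $\partial_z^\beta$ are words. In the second case they are tangential words.

We use the following elementary fact. If all derivatives of a distribution on an open ball or half-ball are bounded by multiples of one $C^r$ norm, then it is smooth, and smooth up to the flat boundary of the half-ball. To see this, convolve with a cut-off fundamental solution of $\prod_i\partial_i^{\,r+2}$ supported in the positive orthant. This shows that every derivative is locally bounded up to that boundary.

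\begin{lemma}\label{lem:structure}
Let $u$ be a regular distribution on $X^m$ that is supported on $\Delta$ and is bulk regular on $(M^\circ)^m$. Then
\[
\langle u,f\rangle=\int_M(Af)|_\Delta+\int_\Sigma(A'f)|_{\Delta^\partial},
\]
where $A$ and $A'$ are differential operators with coefficients smooth up to the boundary.
\end{lemma}

\begin{proof}
By a partition of unity we work in a chart, which we may take to be a boundary chart. In the interior, use the first system of coordinates and write $u=\sum_{|\alpha|\le r}c_\alpha(z)\partial^\alpha\delta(w)$.

Let $s$ be the normal coordinate of $z$, and let $\theta$ be a cut-off equal to $1$ near $0$ and supported in $|w|<\frac12$. For $h$ compactly supported in $s>0$, put $f=h(z)w^\alpha\theta(w/s)$. Taylor's formula at $s=0$ gives $\|f\|_{C^r}\le C\|h\|_{C^r}$. Moreover, $\langle u,\partial_z^\beta f\rangle=\pm\alpha!\langle c_\alpha,\partial^\beta h\rangle$. By bulk regularity and the fact above, $c_\alpha$ is smooth up to the boundary. This defines $A$.

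The remainder is regular and supported on $\Delta^\partial$. In the second system of coordinates it is a finite sum $\sum c'_\alpha(z)\partial^\alpha\delta(w)$. By regularity, all derivatives of the $c'_\alpha$ have bounded order. So the $c'_\alpha$ are smooth, and they define $A'$.
\end{proof}

\begin{lemma}\label{lem:extend}
A distribution on $X^m\setminus\Delta^\partial$ that satisfies \eqref{eq:reg}, for tangential words and all $f$ vanishing near $\Delta^\partial$, extends to a regular distribution on $X^m$. The same holds for $\Delta\subset\widetilde M^m$, with all words in place of tangential ones.
\end{lemma}

\begin{proof}
We may assume that $u$ is supported in a chart $(z,w)$. Let $\mathcal I$ be the ideal of functions whose derivatives of order at most $r$ vanish at $w=0$. The relevant vector fields are tangent to $\{w=0\}$, so words preserve $\mathcal I$. For the same reason, a cut-off $\theta$ satisfies $|\partial^\alpha v\,\theta(w/\epsilon)|\le C\epsilon^{-|\alpha|}$.

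It follows that $v(\theta(w/\epsilon)f)\to0$ in $C^r$ as $\epsilon\to0$, for every $f\in\mathcal I$. Hence $u$ extends by continuity to $\mathcal I$, and \eqref{eq:reg} holds there. Put
\[
jf=\theta(w)\sum_{|\alpha|\le r}w^\alpha f_\alpha(z),\qquad f_\alpha=\frac1{\alpha!}\,\partial_w^\alpha f|_{w=0},\qquad\bar u(f)=u(f-jf).
\]
This extends $u$, and
\[
\bar u(vf)=u\big(v(f-jf)\big)+u\big((1-j)\,v\,jf\big).
\]
The first term is bounded by $C_v\|f\|_{C^{2r}}$. The second is a finite sum of terms $u(g\,\partial_z^\beta f_\alpha)$, where $g\in\mathcal I$ does not depend on $f$. By \eqref{eq:reg} and the Leibniz rule, all derivatives of the distribution $h(z)\mapsto u(gh)$ have order at most $r$. This distribution is therefore smooth, and the second term is bounded by $C_v\|f\|_{C^r}$.
\end{proof}

\begin{lemma}\label{lem:exist}
Every propagator admits a scheme.
\end{lemma}

\begin{proof}
\textbf{Reduction to graphs.} Fix a collar of $\Sigma$. Let $F\in\A$ have degree $d\ge1$. Integration by parts writes $\delta F$ uniquely as a bulk term with undifferentiated variations, plus a boundary term with no tangential derivatives on the variations. Contract this expression with the radial vector field and divide by $d$. The result is a density representing $F$, which depends linearly and locally on $F$.

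Split the jet bundles using connections, and embed the summands in trivial bundles. The density then becomes a polynomial with smooth coefficients in scalar local operators on $\E$, which we call letters. Each letter takes values in $C^\infty(M)$ or $C^\infty(\Sigma)$.

A partial pairing of the letters in $n$ monomials gives a graph $\Gamma$ with $n$ vertices. Its edges $e$ carry scalar kernels $P_e$, obtained by applying two letters to $P$. We define $T_n$ by Wick's formula, with a factor $\hbar$ for each edge and with $\prod_eP_e$ replaced by a regular distribution $t_\Gamma$ on $X^n$. We also use distributions $t^\circ_\Gamma$ on $\widetilde M^n$, satisfying \eqref{eq:reg} for all words, which replace $\prod_eP_{0,e}$.

For a partition of the vertices into nonempty sets $J$ and $J'$, let $O_J$ be the open set where no vertex of $J$ lies over the same point as a vertex of $J'$. We require the following.
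\begin{enumerate}
\item[(a)] Both amplitudes are multiplicative under disjoint unions, and equal $1$ on a vertex without edges.
\item[(b)] On $O_J$ we have $t_\Gamma=(t_{\Gamma_J}\otimes t_{\Gamma_{J'}})\prod_eP_e$, with the product over edges from $J$ to $J'$. The same holds for $t^\circ$ and $P_0$.
\item[(c)] On $(M^\circ)^n$ we have $t_\Gamma=\sum_{\Gamma'}t^\circ_{\Gamma'}\prod_{e\notin\Gamma'}R_e$, with the sum over subgraphs containing all vertices.
\item[(d)] For a tree, $t^\circ_\Gamma$ is obtained by composing pseudodifferential operators and products.
\end{enumerate}
By (a), $W_n$ is the sum over connected graphs, with one factor $\hbar$ per loop. Regularity gives (F1), condition (c) gives (F2), and condition (b) gives (F3). Conditions (a), (c) and (d) give the normalisation of a scheme.

We construct the amplitudes of connected graphs by induction on $n$. The requirements at each step are affine, so we may average over graph isomorphisms to make $T_n$ symmetric.

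\textbf{Bulk amplitudes.} For a tree, use (d). Acting with a word replaces the operators on the edges by commutators of no higher order. So the Sobolev estimates and the kernel theorem give \eqref{eq:reg}, and (b) is clear. For a single vertex with loops, put $t^\circ_\Gamma=0$.

In all other cases the sets $O_J$ cover the complement of $\Delta$. On an overlap, both prescriptions (b) equal the product over the common refinement of the partitions, by induction. So they define a distribution away from $\Delta$.

In a chart, choose a partition of unity $\chi_J(w)$ that is homogeneous of degree $0$ and subordinate to the cones $O_J$. On the support of $\chi_J$, the vertices of $J$ and $J'$ are at distance at least $c|w|$. Hence $g=\chi_J\prod_eP_{0,e}$ satisfies
\begin{equation}\label{eq:g}
|\partial^\alpha vg|\le C_{\alpha,v}|w|^{-\mu-|\alpha|},
\end{equation}
with an integer $\mu\ge0$ independent of $v$. Let $u=t^\circ_{\Gamma_J}\otimes t^\circ_{\Gamma_{J'}}$, and let $f$ vanish near $w=0$. The Leibniz rule, the induction hypothesis and Taylor's formula give
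\begin{equation}\label{eq:gu}
|\langle gu,vf\rangle|\le C_v\sum_{v'}\|(v'g)f\|_{C^r}\le C'_v\|f\|_{C^{r+\mu}},
\end{equation}
where $v'$ runs over finitely many words. Lemma \ref{lem:extend} now provides $t^\circ_\Gamma$.

\textbf{Amplitudes with boundary.} For a single vertex on $\Sigma$ with loops, put $t_\Gamma=0$. Otherwise, the sets $O_J$ and $(M^\circ)^n$ cover the complement of $\Delta^\partial$. Prescriptions (b) and (c) agree on overlaps. To see this, expand $P_e=P_{0,e}+R_e$ on the edges from $J$ to $J'$, and use (c) for the smaller graphs and (b) for $t^\circ$.

In the coordinates adapted to $\Delta^\partial$, all these sets are cones. Choose a homogeneous partition of unity $\chi_J,\chi_\circ$ subordinate to them. The functions $\chi_J\prod_eP_e$ satisfy \eqref{eq:g} for tangential words, as before. On the support of $\chi_\circ$ every vertex is at distance at least $c|w|$ from $\Sigma$. By \eqref{eq:R}, the functions $\chi_\circ\prod_eR_e$ also satisfy \eqref{eq:g}, even when some edges are loops. So \eqref{eq:gu} holds for every term, and Lemma \ref{lem:extend} provides $t_\Gamma$.
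\end{proof}

\section{From classical to BV equivalence}\label{app:classical}

\subsection{Lemmata used in Theorem \ref{thm:lift}}

The first lemma is a version for local functionals of the comparison of critical charts in \cite{Joy15}. The second is the uniqueness of proper solutions of the master equation \cite{FH90,Hen91,FK14}, in the form that we need. We write $!$ for the formal adjoint.

\begin{lemma}\label{lem:normalform}
Under the hypotheses of Theorem \ref{thm:lift}, there is an action $S_3^\cl$ with a proper extension locally equivalent to $\F_1$, and another one locally equivalent to $\F_2$.
\end{lemma}

\begin{proof}
Add two fields $u,v$ of degree zero, and put $S_3^\cl=S_2^\cl+\int\langle u,v\rangle$. Adding the same fields and their antifields to $\F_2$ gives the second extension.

The map $\Phi=(\phi,\EL_1,C_1\EL_1)$ satisfies $\Phi^*S_3^\cl=S_1^\cl$ and $\EL_3\circ\Phi=B\,\EL_1$, for a field-dependent differential operator $B$. Its linear part $i$ has a left inverse, because $\psi\phi-A_1\EL_1=\mathrm{id}$. So $d\Phi$ has a formal left inverse $\sigma$. Since $d\Phi^!B\,\EL_1=\EL_1$, we may replace $B$ by $B+\sigma^!(1-d\Phi^!B)$. We may thus assume $B^!d\Phi=1$.

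Put $\pi=B(0)^!$ and $e=1-i\pi$, and write $x=\pi y$. The change of variables
\[
y\mapsto\Phi(x)+\big(1-d\Phi_xB(x)^!\big)ey
\]
is tangent to the identity. Since $B^!(1-d\Phi B^!)=0$, it brings the action to the form
\[
S_1^\cl(\pi y)+\frac12\int\langle ey,\mathsf He y\rangle+\rho(y).
\]
Here $\mathsf H=e^!\mathsf He$ is self-adjoint, and $\rho$ is at least cubic in $y$ and at least quadratic in $ey$.

Let $g$ be the linear part of $\psi$, extended by zero on $u,v$, and let $\mathsf H_3$ be the Hessian of $S_3^\cl$. The linearisation of Definition \ref{def:classical} gives $1-ig=A\mathsf H_3$ for a differential operator $A$. Multiplying by $e$ on both sides gives $e=eA\mathsf H$. Being self-adjoint, $\mathsf H$ is then invertible from the image of $e$ to that of $e^!$, with a differential inverse.

The lowest term of $\rho$ can therefore be written as $\int\langle c(y),\mathsf Hey\rangle$, with $c$ at least linear in $ey$. The substitution $y\mapsto y-e\,c(y)$ removes it and preserves the form of the action. By iteration we may assume $\rho=0$.

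Take the fields $y$ and their antifields $y^+$, together with the ghosts of $\F_1$ and their antifields. Define the BV action as
\[
S_1(\pi y,\,i^!y^+,\dots)+\frac12\int\langle ey,\mathsf Hey\rangle .
\]
This theory is the direct sum of $\F_1$ and a contractible free part. It is proper, and the linear map $(i,\pi^!,1)$ is a local equivalence from $\F_1$. The cotangent lift of our change of variables turns it into an extension of $S_3^\cl$.
\end{proof}

\begin{lemma}\label{lem:unique}
Proper theories with the same classical action are locally equivalent.
\end{lemma}

\begin{proof}
\textbf{The free parts.} The two Koszul--Tate complexes are projective resolutions over the differential operators on $M$. They agree in degrees $0$ and $1$, and have length at most $m$ for some $m\ge2$.

Suppose they agree below degree $j$, where $2\le j<m$. Their $j$th terms map onto the same module of cycles. Add to each complex the identity map of the other's $j$th term, placed in degrees $j+1$ and $j$. By Schanuel's lemma the complexes become isomorphic up to degree $j$. In degree $m$, both differentials are injective with the same image, so the complexes are isomorphic.

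Adding the dual summands amounts to adding contractible free theories. The isomorphism extends to the ghosts by inverse adjoints. We may therefore assume that the two theories have the same $(E,\omega,D)$.

\textbf{The interactions.} Let $\mathfrak j$ be the space of local functionals in which every monomial contains a ghost, that is, a coordinate of positive ghost number. The lowest-order term $J$ of $S-S'$ is $D$-closed. It lies in $\mathfrak j$, because it has ghost number $0$ and vanishes on $E^0$.

Grade $\mathfrak j$ by the total ghost number $p\ge1$ of the ghost factors. Then $D$ is the sum of the linear Koszul--Tate differential $\delta_{KT}$, which preserves $p$, and a term that raises $p$. The lowest component $J_p$ is $\delta_{KT}$-closed and has antifield number $p>0$. The same holds for its variational derivatives $\delta J_p/\delta c$ with respect to the ghosts.

By properness, $\delta_{KT}$ is acyclic on local functions of positive antifield number, so these derivatives are exact. The part of $J_p$ with $k$ ghost factors is recovered from its derivative by $\frac1k\int c\,\frac{\delta}{\delta c}$. Hence $J_p$ is $\delta_{KT}$-exact in $\mathfrak j$. As $p$ is bounded in fixed polynomial degree, iteration gives $J=DH$ with $H\in\mathfrak j$.

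The gauge transformation generated by $\pm H$ removes $J$. It does not change the classical action, because every evolutionary vector field of ghost number $1$ preserves $\mathfrak j$. Induction on the polynomial degree finishes the proof.
\end{proof}

\begin{thebibliography}{MSW20}

\bibitem[Alb16]{Alb16} B.~I. Albert, \emph{Heat kernel renormalization on manifolds with boundary}, arXiv:1609.02220.

\bibitem[BRZ14]{BRZ14} D. Bahns, K. Rejzner and J. Zahn, \emph{The effective theory of strings}, Commun. Math. Phys. 327 (2014).

\bibitem[BBH95]{BBH95} G. Barnich, F. Brandt and M. Henneaux, \emph{Local BRST cohomology in the antifield formalism. I}, Commun. Math. Phys. 174 (1995).

\bibitem[BDF09]{BDF09} R. Brunetti, M. D\"utsch and K. Fredenhagen, \emph{Perturbative algebraic quantum field theory and the renormalization groups}, Adv. Theor. Math. Phys. 13 (2009).

\bibitem[BF00]{BF00} R. Brunetti and K. Fredenhagen, \emph{Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds}, Commun. Math. Phys. 208 (2000).

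\bibitem[CC25]{CC25} G. Canepa and A.~S. Cattaneo, \emph{BV pushforward of Palatini--Cartan gravity}, arXiv:2507.06279.

\bibitem[CCS23]{CCS23} F.~M. Castela Sim\~ao, A.~S. Cattaneo and M. Schiavina, \emph{BV equivalence with boundary}, Lett. Math. Phys. 113 (2023).

\bibitem[CM26]{CM26} A.~S. Cattaneo and P. Mnev, \emph{BV pushforward as a quasi-isomorphism}, arXiv:2605.30558.

\bibitem[CMR14]{CMR14} A.~S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Commun. Math. Phys. 332 (2014).

\bibitem[CMR18]{CMR18} A.~S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Perturbative quantum gauge theories on manifolds with boundary}, Commun. Math. Phys. 357 (2018).

\bibitem[CS19]{CS19} A.~S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to General Relativity: Palatini--Cartan--Holst action}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem[Cos11]{Cos11} K. Costello, \emph{Renormalization and Effective Field Theory}, American Mathematical Society, 2011.

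\bibitem[CG21]{CG21} K. Costello and O. Gwilliam, \emph{Factorization Algebras in Quantum Field Theory}, Vol.~2, Cambridge University Press, 2021.

\bibitem[DH19]{DH19} N.~V. Dang and E. Herscovich, \emph{Renormalization of quantum field theory on Riemannian manifolds}, Rev. Math. Phys. 31 (2019).

\bibitem[DR15]{DR15} V.~A. Dolgushev and C.~L. Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra 430 (2015).

\bibitem[EG73]{EG73} H. Epstein and V. Glaser, \emph{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A 19 (1973).

\bibitem[FK14]{FK14} G. Felder and D. Kazhdan, \emph{The classical master equation}, Contemp. Math. 610 (2014).

\bibitem[FH90]{FH90} J.~M.~L. Fisch and M. Henneaux, \emph{Homological perturbation theory and the algebraic structure of the antifield-antibracket formalism for gauge theories}, Commun. Math. Phys. 128 (1990).

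\bibitem[FR13]{FR13} K. Fredenhagen and K. Rejzner, \emph{Batalin--Vilkovisky formalism in perturbative algebraic quantum field theory}, Commun. Math. Phys. 317 (2013).

\bibitem[Fr\"o19]{Fro19} M.~B. Fr\"ob, \emph{Anomalies in time-ordered products and applications to the BV-BRST formulation of quantum gauge theories}, Commun. Math. Phys. 372 (2019).

\bibitem[Gru96]{Gru96} G. Grubb, \emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed., Birkh\"auser, 1996.

\bibitem[Hen90]{Hen90} M. Henneaux, \emph{Elimination of the auxiliary fields in the antifield formalism}, Phys. Lett. B 238 (1990).

\bibitem[Hen91]{Hen91} M. Henneaux, \emph{Spacetime locality of the BRST formalism}, Commun. Math. Phys. 140 (1991).

\bibitem[Hol08]{Hol08} S. Hollands, \emph{Renormalized quantum Yang--Mills fields in curved spacetime}, Rev. Math. Phys. 20 (2008).

\bibitem[JSW24]{JSW24} M. Jalali Farahani, C. Saemann and M. Wolf, \emph{Field theory equivalences as spans of $L_\infty$-algebras}, J. Phys. A 57 (2024).

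\bibitem[Joy15]{Joy15} D. Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. 101 (2015).

\bibitem[JPZ26]{JPZ26} B. Jur\v{c}o, J. Pulmann and M. Zika, \emph{Homotopies in Batalin--Vilkovisky formalism}, arXiv:2606.30965.

\bibitem[Lam73]{Lam73} Y.-M.~P. Lam, \emph{Equivalence theorem on Bogoliubov--Parasiuk--Hepp--Zimmermann-renormalized Lagrangian field theories}, Phys. Rev. D 7 (1973).

\bibitem[MS22]{MS22} S. Martinoli and M. Schiavina, \emph{BV analysis of Polyakov and Nambu--Goto theories with boundary}, Lett. Math. Phys. 112 (2022).

\bibitem[MSW20]{MSW20} P. Mnev, M. Schiavina and K. Wernli, \emph{Towards holography in the BV-BFV setting}, Ann. Henri Poincar\'e 21 (2020).

\bibitem[PS91]{PS91} J. Polchinski and A. Strominger, \emph{Effective string theory}, Phys. Rev. Lett. 67 (1991).

\bibitem[Rab21]{Rab21} E. Rabinovich, \emph{Factorization algebras for bulk-boundary systems}, PhD thesis, University of California, Berkeley, 2021.

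\bibitem[RS26]{RS26} K. Rejzner and M. Schiavina, \emph{Perturbative algebraic quantum field theory with smoothened boundary}, arXiv:2607.13765.

\bibitem[Rog23]{Rog23} C.~L. Rogers, \emph{Complete $L_\infty$-algebras and their homotopy theory}, J. Pure Appl. Algebra 227 (2023), arXiv:2008.01706.

\bibitem[Tyu02]{Tyu02} I.~V. Tyutin, \emph{Once again on the equivalence theorem}, Phys. Atom. Nucl. 65 (2002).

\end{thebibliography}

\end{document}
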